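\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diverg}{div}

\title{A short proof of the sharp regularity\\ for the one-sided two-phase Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreri and Velichkov proved that, in the two-phase Bernoulli problem with nested positivity sets, both free boundaries are $C^{1,1/2}$ near flat points, and that the singular set of a minimizer satisfies the same dimension bound as in the one-phase problem. We give a shorter proof, which uses neither a partial Harnack inequality nor a frequency function. A single comparison with the linear problem gives $C^{1,\alpha}$ regularity for all $\alpha<1/2$. The endpoint follows by letting the homogeneity tend to $3/2$ in a Weiss formula.
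\end{abstract}

\noindent{\footnotesize\textbf{AMS Subject Classification} 35R35.}

\tableofcontents

\section{Introduction}

\subsection{Bernoulli problems with contact: an overview}
The regularity theory for minimizers of the one-phase functional
\begin{equation}\label{e:onephase}
\int|\nabla m|^2\,dx+|\{m>0\}|
\end{equation}
goes back to Alt and Caffarelli \cite{AC}. Flat free boundaries are $C^{1,\alpha}$, and De Silva \cite{DS} proved this for viscosity solutions by linearization. The size of the singular set is governed by the first dimension $N^*$ in which there is a one-homogeneous minimizer with singular free boundary \cite{W}. One has $N^*\in\{5,6,7\}$ by \cite{CJK,JS,DJ}. The value $N^*=7$, which we do not use, is announced in \cite{OAI}.

When the free boundary can touch an obstacle or a second free boundary, the linearization is a thin obstacle problem, and the natural regularity is $C^{1,1/2}$. Chang-Lara and Savin \cite{CS} treated a fixed obstacle. De Philippis, Spolaor and Velichkov \cite{DSV} obtained $C^{1,\alpha}$ regularity for two disjoint phases; see \cite{FSV} for the planar branching set. The case of two nested phases, considered here, is due to Ferreri and Velichkov \cite{FV}. In \cite{CS,DSV,FV} the linearization rests on partial Harnack inequalities. In \cite{CS,FV} the exponent $1/2$ is reached through a truncated Almgren frequency and a second blow-up analysis.

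\subsection{Statement of the problem}
Let $N\ge2$ and let $\Lambda_u,\Lambda_v>0$ satisfy $\Lambda_u+\Lambda_v=1$. For a ball $B\subset\R^N$ set
\[
\mathcal F(u,v;B)=\int_B\big(|\nabla u|^2+|\nabla v|^2\big)+\Lambda_u|\{u>0\}\cap B|+\Lambda_v|\{v>0\}\cap B|.
\]
A \emph{minimizer} in $B$ is a pair $u\ge v\ge0$ in $H^1(B)$ that minimizes $\mathcal F$ among the ordered pairs with the same traces. The associated system, for $u,v\ge0$ with $\{v>0\}\subset\{u>0\}$, is
\begin{equation}\label{e:system}
\begin{cases}
\Delta u=0\ \text{ in }\{u>0\},\qquad \Delta v=0&\text{in }\{v>0\},\\
|\nabla u|^2=\Lambda_u&\text{on }\partial\{u>0\}\setminus\partial\{v>0\},\\
|\nabla v|^2=\Lambda_v&\text{on }\partial\{v>0\}\setminus\partial\{u>0\},\\
|\nabla u|^2+|\nabla v|^2=1,\quad|\nabla u|^2\le\Lambda_u,\quad|\nabla v|^2\ge\Lambda_v&\text{on }\partial\{u>0\}\cap\partial\{v>0\}.
\end{cases}
\end{equation}
Viscosity solutions are defined in Section \ref{s:visc}. They need not satisfy $u\ge v$. The two inequalities in the last line are used in \cite{FV} without being listed in the system; see Remark \ref{r:def}.

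\subsection{Notations and main results}
We write $x=(x',x_N)$, $B_r^+=B_r\cap\{x_N>0\}$ and $B_r'=B_r\cap\{x_N=0\}$. The points of $\partial\{u>0\}\cap\partial\{v>0\}$ are the \emph{two-phase} points. The flatness condition is
\begin{equation}\label{e:flat}
\Gamma_u(x_N-\eps)^+\le u\le\Gamma_u(x_N+\eps)^+,\qquad
\Gamma_v(x_N-\eps)^+\le v\le\Gamma_v(x_N+\eps)^+\qquad\text{in }B_1,
\end{equation}
where $\Gamma_u,\Gamma_v>0$ and $\Gamma_u^2+\Gamma_v^2=1$. A two-phase point $x_0$ belongs to $Reg(u,v)$ if there are such $\Gamma_u,\Gamma_v$ for which, given any $\eps>0$, some rescaling $r^{-1}(u,v)(x_0+rx)$ satisfies \eqref{e:flat} after a rotation. For minimizers this means that $x_0$ has a half-plane blow-up (see Section \ref{s:flat}). The other two-phase points form $Sing(u,v)$.

We prove the two main theorems of \cite{FV}, the second one with an estimate.

\begin{theorem}\label{t:1}
\begin{enumerate}
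\item[(A)] If $(u,v)$ is a viscosity solution of \eqref{e:system}, then near each point of $Reg(u,v)$ both free boundaries are $C^{1,\alpha}$ graphs, for every $\alpha<1/2$.
\item[(B)] Every minimizer is a viscosity solution. Its set $Sing(u,v)$ is empty if $N<N^*$, consists of isolated points if $N=N^*$, and satisfies $\mathcal H^{N-N^*+s}(Sing(u,v))=0$ for all $s>0$ if $N>N^*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:2}
For every $c>0$ there are $\eps_0,r_0,C>0$, depending only on $c,N,\Lambda_u,\Lambda_v$, with the following property. Let $(u,v)$ be a viscosity solution of \eqref{e:system} in $B_1$ with a two-phase point at $0$. Assume \eqref{e:flat} with $\Gamma_u,\Gamma_v\ge c$ and $\eps\le\eps_0$. Then in $B_{r_0}$ the sets $\{u>0\}$ and $\{v>0\}$ are epigraphs of functions with $C^{1,1/2}$ norm at most $C\eps$, and $u,v$ are $C^{1,1/2}$ up to their free boundaries. In particular, both free boundaries are $C^{1,1/2}$ near every point of $Reg(u,v)$.
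\end{theorem}

The proof of the dimension bound in \cite{FV} also uses minimality. This is necessary: the non-minimizing cone $m$ in $\R^3$ from \cite{AC} gives a singular viscosity solution $(\sqrt{\Lambda_u}\,m,\sqrt{\Lambda_v}\,m)$.

\medskip
The proof is shortened by three observations.
\begin{itemize}
\item[(i)] The linearizing sequence converges away from $\{x_N=0\}$ simply because it is harmonic there. On a sphere, this leaves only a thin band around the equator uncontrolled, and the band has small harmonic measure. Comparison with a solution of the linear problem then gives compactness and identifies the limit at the same time, in all regimes.
\item[(ii)] At a branching point, almost-optimal regularity forces the Weiss energy of each homogeneity $\kappa<3/2$ to be nonnegative, up to an error that is uniform in $\kappa$. Letting $\kappa\uparrow3/2$ gives the sharp growth.
\item[(iii)] Each component of a minimizer is itself an Alt--Caffarelli minimizer with a measurable weight.
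\end{itemize}

The overall plan is that of \cite{DS,CS,FV}: linearize, exploit the cubic size of the errors, and pass from branching points to all points. The splitting of the linear system and the barriers of hodograph type come from \cite{DSV}, and relaxed limits from \cite{BP}. The family of Weiss energies was introduced in \cite{GP}. R\"uland and Shi \cite{RS} pass from almost-optimal to optimal regularity with the energy of homogeneity $3/2$ and an epiperimetric inequality. A use of subcritical Weiss energies similar to (ii) appears, for another problem, in \cite{Re}.

No result of \cite{FV} is used. Apart from classical facts on harmonic functions, Theorem \ref{t:1}(A) and Theorem \ref{t:2} rely only on the regularity of the linear Signorini problem (Theorem \ref{t:sig}). Part (B) also uses the one-phase theory, which we recall where needed.

\section{Preliminaries}
Sections \ref{s:lip} and \ref{s:blow} concern minimizers and serve only for Theorem \ref{t:1}(B). Sections \ref{s:visc} and \ref{s:flat} contain the tools for viscosity solutions.

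\subsection{Lipschitz regularity and non-degeneracy}\label{s:lip}

\begin{lemma}\label{l:AC}
Let $(u,v)$ be a minimizer in $B$, and let $(f,g)$ be $(u,v)$ or $(v,u)$. Then $f$ minimizes $\int_B\big(|\nabla f|^2+\omega\chi_{\{f>0\}}\big)$ among the nonnegative functions with its trace, where $\omega=\Lambda_v$ on $\{g>0\}$ and $\omega=\Lambda_u$ elsewhere.
\end{lemma}
\begin{proof}
For arbitrary nonnegative $f,g\in H^1(B)$, the energy of the ordered pair $(\max\{f,g\},\min\{f,g\})$ is
\[
\int_B\big(|\nabla f|^2+|\nabla g|^2\big)+\Lambda_u\big|\{f>0\}\cup\{g>0\}\big|+\Lambda_v\big|\{f>0\}\cap\{g>0\}\big|.
\]
So $(u,v)$ minimizes this symmetric expression with no ordering constraint. Now freeze $g$.
\end{proof}

The estimates of \cite[Sections 2--3]{AC} hold for measurable weights between two positive constants. Hence each $f\in\{u,v\}$ is locally Lipschitz and is harmonic in $\{f>0\}$. Moreover, if $B_{2r}(x)\subset B$,
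\begin{equation}\label{e:AC}
\begin{aligned}
&\sup_{B_r(x)}f\ge r/C&&\text{for }x\in\overline{\{f>0\}},\\
&\sup_{B_r(x)}|\nabla f|\le C\quad\text{and}\quad|\{f=0\}\cap B_r(x)|\ge r^N/C&&\text{for }x\in\partial\{f>0\}.
\end{aligned}
\end{equation}

\subsection{Blow-up}\label{s:blow}
The argument for the next lemma is taken from \cite[Lemma 2.8]{FV}, which follows \cite{DSV}.

\begin{lemma}\label{l:prop}
Let $f,g\ge0$ be nonzero, Lipschitz, one-homogeneous, and harmonic where positive. If $\{g>0\}\subset\{f>0\}$ and $|\{f=0\}|>0$, then $f$ is a multiple of $g$.
\end{lemma}
\begin{proof}
On $\partial B_1$, both functions solve $-\Delta_S\phi=(N-1)\phi$ where they are positive, and $g\in H^1_0(\{f>0\}\cap\partial B_1)$. So the form $\int_{\partial B_1}\big(\nabla_S\phi\cdot\nabla_S\psi-(N-1)\phi\psi\big)$ vanishes on the span of $f$ and $g$. Choose $t$ so that $f-tg$ has mean zero on $\partial B_1$. Then $f-tg$ gives equality in the Poincar\'e inequality on the sphere, so it is linear. It vanishes on $\{f=0\}$, hence everywhere.
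\end{proof}

\begin{lemma}\label{l:blow}
Let $x_0$ be a two-phase point of a minimizer and let $r_n\to0$. A subsequence of $(u_n,v_n)=r_n^{-1}(u,v)(x_0+r_nx)$ converges locally uniformly to $(\Gamma_um,\Gamma_vm)$. Here $\Gamma_u,\Gamma_v>0$, $\Gamma_u^2+\Gamma_v^2=1$, and $m\not\equiv0$ is one-homogeneous and minimizes \eqref{e:onephase} in every ball.

If $\{m>0\}$ contains, or is contained in, a half-space $\{x\cdot\nu>0\}$ with $|\nu|=1$, then $m=(x\cdot\nu)^+$, $\Gamma_u^2\le\Lambda_u$ and $\Gamma_v^2\ge\Lambda_v$.
\end{lemma}
\begin{proof}
Let $x_0=0$. By \eqref{e:AC}, a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$ to a Lipschitz pair $(u_0,v_0)$ with a two-phase point at $0$.

Let $(\tilde u,\tilde v)$ be a competitor for $(u_0,v_0)$ in $B_R$, extended by $(u_0,v_0)$ outside. Let $\eta$ be a cut-off equal to $1$ on $B_R$ and supported in $B_{R+\delta}$. The pair $\eta(\tilde u,\tilde v)+(1-\eta)(u_n,v_n)$ is ordered. For large $n$, its gradient in the annulus is bounded independently of $\delta$. Comparing it with $(u_n,v_n)$ and using lower semicontinuity, we get
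\[
\mathcal F(u_0,v_0;B_R)\le\mathcal F(\tilde u,\tilde v;B_R)+C|B_{R+\delta}\setminus B_R|.
\]
So $(u_0,v_0)$ is a minimizer in every ball.

As in \cite{W}, let $W(r)=r^{-N}\mathcal F(u,v;B_r)-r^{-N-1}\int_{\partial B_r}(u^2+v^2)$. Let $(u^r,v^r)$ be the one-homogeneous extension of the traces on $\partial B_r$, which is ordered. For a.e.\ $r$,
\[
W'(r)=\frac{N}{r^{N+1}}\big(\mathcal F(u^r,v^r;B_r)-\mathcal F(u,v;B_r)\big)+\frac1{r^{N+2}}\int_{\partial B_r}\big((x\cdot\nabla u-u)^2+(x\cdot\nabla v-v)^2\big).
\]
The first term is nonnegative and $W$ is bounded, so the second term is integrable near $r=0$. After rescaling, this shows that $u_0,v_0$ are one-homogeneous. By \eqref{e:AC} and Lemma \ref{l:prop}, $(u_0,v_0)=(\Gamma_um,\Gamma_vm)$ with $m=\sqrt{u_0^2+v_0^2}$. The competitors $(\Gamma_u\tilde m,\Gamma_v\tilde m)$ show that $m$ minimizes \eqref{e:onephase}.

In the last statement, Lemma \ref{l:prop} gives $m=a(x\cdot\nu)^+$ with $a>0$. For $0\le\xi\in C_c^\infty(\R^N)$, replace $x\cdot\nu$ by $x\cdot\nu+t\xi$ in $u_0$. The energy changes by
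\[
t(\Lambda_u-a^2\Gamma_u^2)\int_{\nu^\perp}\xi+o(t),
\]
and the same formula holds for $v_0$. Varying both components, with $t$ of either sign, gives $a=1$. Varying only $u_0$, with $t>0$, gives $\Gamma_u^2\le\Lambda_u$, and hence $\Gamma_v^2\ge\Lambda_v$.
\end{proof}

\subsection{Viscosity setting}\label{s:visc}
From now on we use the normalization
\[
\bu=(u_1,u_2)=\big(u/\sqrt{\Lambda_u},\,v/\sqrt{\Lambda_v}\big),\qquad\Lambda_1=\Lambda_u,\qquad\Lambda_2=\Lambda_v.
\]
In an open set $U$ we write $\Omega_i=\{u_i>0\}$, $F_i=\partial\Omega_i\cap U$ and $T=F_1\cap F_2$.

A \emph{test function} at $x\in F_i$ is a function $\varphi$ of class $C^2$ near $x$, with $\varphi(x)=0$ and $\nabla\varphi(x)\ne0$. It touches $u_i$ from below if $\varphi^+\le u_i$ near $x$, and from above if $\varphi^+\ge u_i$ near $x$. We write $|\nabla u_i|\le1$ at $x$ if every test function touching from below has $|\nabla\varphi(x)|\le1$. We write $|\nabla u_i|\ge1$ at $x$ if every test function touching from above has $|\nabla\varphi(x)|\ge1$.

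\begin{definition}\label{d:visc}
A pair $\bu$ of continuous nonnegative functions is a \emph{(viscosity) solution} if $\Omega_2\subset\Omega_1$, each $u_i$ is harmonic in $\Omega_i$, and:
\begin{itemize}
\item[(V1)] $|\nabla u_1|\le1$ on $F_1$ and $|\nabla u_2|\ge1$ on $F_2$;
\item[(V2)] $|\nabla u_1|\ge1$ on $F_1\setminus T$ and $|\nabla u_2|\le1$ on $F_2\setminus T$;
\item[(V3)] if $\varphi_1,\varphi_2$ touch $u_1,u_2$ from below (above) at $x\in T$, and their gradients at $x$ have the same direction, then $\sum_i\Lambda_i|\nabla\varphi_i(x)|^2\le1$ ($\ge1$).
\end{itemize}
\end{definition}

Note that in a ball that does not meet $T$, each pair $(u_i,u_i)$ is a solution.

\begin{remark}\label{r:def}
In \cite[Definition 2.10]{FV}, the two-phase condition is tested from below on $\eta_1u+\eta_2v$, with $|\eta|=1$, and from above on $\sqrt{u^2+v^2}$. This implies (V3). Indeed, if $\nabla\varphi_i(x)=g_i\nu$ with $|\nu|=1$, we may replace $\varphi_i$ by $g_i\psi$, where $\psi(y)=\nu\cdot(y-x)\mp M|y-x|^2$. Put $G^2=\sum_i\Lambda_ig_i^2$ and $\eta_i=\sqrt{\Lambda_i}\,g_i/G$. Then $G\psi$ touches the corresponding function. The sign of the Laplacian required in \cite{FV} is obtained by passing to $(1\mp\delta)\psi\pm M'\psi^2$.

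At two-phase points, (V1) is not listed in that definition. However, the proofs in \cite{FV} rely on it (see the beginning of the proof of Lemma 3.3 and formulas (4.8)--(4.9) there), and minimizers satisfy it. We therefore include it.
\end{remark}

\begin{lemma}\label{l:minvisc}
Minimizers are viscosity solutions.
\end{lemma}
\begin{proof}
Near a point of $F_i\setminus T$, the weight in Lemma \ref{l:AC} equals $\Lambda_i$. So $u_i$ minimizes \eqref{e:onephase} there, and such minimizers satisfy both $|\nabla u_i|\le1$ and $|\nabla u_i|\ge1$ on the free boundary \cite[Section 7.1]{V}.

Suppose that a test function with gradient $g\nu$, $|\nu|=1$, touches $u_i$ from below (above) at a point of $T$. By Lemma \ref{l:blow}, any blow-up of $\bu$ there is $(\gamma_1,\gamma_2)(x\cdot\nu)^+$, with $\gamma_1\le1\le\gamma_2$ and $\sum_i\Lambda_i\gamma_i^2=1$. Moreover $g\le\gamma_i$ ($g\ge\gamma_i$). This gives (V1) and (V3).
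\end{proof}

\begin{lemma}[Comparison]\label{l:comp}
Let $\bu$ be a solution in $U$. Let $\Phi_1,\Phi_2\in C^2(U)$ have nonvanishing gradients and satisfy $\{\Phi_2>0\}\subset\{\Phi_1>0\}$.
\begin{itemize}
\item[(i)] Suppose that $u_i\le\Phi_i^+$ in $U$ and $\Delta\Phi_i<0$ in $\{\Phi_i>0\}$, for $i=1,2$, and that
\begin{gather*}
|\nabla\Phi_1|<1\text{ on }\{\Phi_1=0\},\qquad|\nabla\Phi_2|<1\text{ on }\{\Phi_2=0<\Phi_1\},\\
\textstyle\sum_i\Lambda_i|\nabla\Phi_i|^2<1\text{ on }\{\Phi_1=\Phi_2=0\}.
\end{gather*}
Then $u_i<\Phi_i$ on $\overline{\Omega_i}\cap U$.
\item[(ii)] Suppose that $u_i\ge\Phi_i$ in $U$ and $\Delta\Phi_i>0$ in $\{\Phi_i>0\}$, for $i=1,2$, and that
\begin{gather*}
|\nabla\Phi_2|>1\text{ on }\{\Phi_2=0\},\qquad|\nabla\Phi_1|>1\text{ on }\{\Phi_2<0=\Phi_1\},\\
\textstyle\sum_i\Lambda_i|\nabla\Phi_i|^2>1\text{ on }\{\Phi_1=\Phi_2=0\}.
\end{gather*}
Then $u_i>\Phi_i$ in $U$.
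\end{itemize}
If $\Omega_1=\Omega_2$, the first of the three gradient conditions is not needed in either case.
\end{lemma}
\begin{proof}
Suppose that $u_j(x)=\Phi_j(x)$ at some $x\in\overline{\Omega_j}\cap U$. In (ii), every point of equality lies in $\overline{\Omega_j}$, because $\nabla\Phi_j\neq0$. The sign of $\Delta\Phi_j$ excludes $x\in\Omega_j$, so $x\in F_j$. We claim that $x\in T$ and $\Phi_1(x)=\Phi_2(x)=0$. The two gradients at $x$ then have the same direction, by the inclusion, and this contradicts (V3).

(i) If $j=1$, then $x\in T$ by (V2). So $\Phi_2(x)\ge0$, and the inclusion forces $\Phi_2(x)=0$. If $j=2$, then $\Phi_1(x)\ge0$, and (V1) excludes $\Phi_1(x)>0$. Hence $u_1(x)=0$ and $x\in T$.

(ii) If $j=2$, then $x\in T$ by (V2). So $\Phi_1(x)\le0$, and the inclusion forces $\Phi_1(x)=0$. If $j=1$, then $\Phi_2(x)\le0$, and (V1) excludes $\Phi_2(x)<0$. Hence $x\in\overline{\Omega_2}\setminus\Omega_1$, so $x\in T$.

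The first gradient condition was used only through (V2), which is void when $\Omega_1=\Omega_2$.
\end{proof}

\subsection{Flatness}\label{s:flat}
We say that $f\ge0$ is \emph{$\eps$-flat in $B_r(x)$ with slope $P\in\R^N$} if
\[
\big(P\cdot(y-x)-\eps r\big)^+\le f(y)\le\big(P\cdot(y-x)+\eps r\big)^+\qquad\text{for }y\in B_r(x).
\]
For such an $f$ the following hold.
\begin{itemize}
\item[(F1)] If $y\in\partial\{f>0\}$ and $B_s(y)\subset B_r(x)$, then $f$ is $(2\eps r/s)$-flat in $B_s(y)$ with slope $P$. Indeed, $|P\cdot(y-x)|\le\eps r$.
\item[(F2)] For any $Q$, the function $f$ is $(\eps+|P-Q|)$-flat in $B_r(x)$ with slope $Q$. If it is $\eps$-flat with slope $Q$, then $|P-Q|\le4\eps$, as one sees by evaluating at opposite points.
\end{itemize}
We also need a criterion for flatness.
\begin{itemize}
\item[(F3)] Let $P_N>0$. If $f>0$ on $B_{2r}\cap\{y_N\ge r\}$ and $|f-P\cdot y|\le\eps r$ on $\overline{\{f>0\}}\cap B_{2r}$, then $f$ is $\eps$-flat in $B_r$ with slope $P$.
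\end{itemize}
Indeed, moving upwards from a zero $y\in B_r$ of $f$, one meets $\partial\{f>0\}$ within $B_{2r}$. So $P\cdot y\le\eps r$.

For a component $f$ of a minimizer, uniform closeness implies flatness. If $|f-(P\cdot y)^+|\le\delta$ in $B_2$, the first bound in \eqref{e:AC} gives $\{f>0\}\cap B_1\subset\{P\cdot y>-C\delta\}$, so $f$ is $C\delta$-flat in $B_1$.

\begin{lemma}\label{l:slope}
Let $f\in C(\overline{B_1})$ be harmonic in $\{f>0\}$, with $0\in\partial\{f>0\}$. Suppose that $f$ is $\eps$-flat in $B_1$ with slope $P$, where $|P|\ge c$ and $\eps\le\eps_0(c,N)$. If $|\nabla f|\le1$ on the free boundary, then $|P|\le1+C\eps$. If $|\nabla f|\ge1$ on the free boundary, then $|P|\ge1-C\eps$.
\end{lemma}
\begin{proof}
Let $P=\gamma e_N$ with $\gamma\geq c$, and put
\[
q=|x'|^2-Nx_N^2+(N+1)x_N,\qquad\varphi_\pm=\gamma x_N\pm4\eps q.
\]
Then $\Delta q=-2$, $q(0)=0$, and $q=1+(N+1)x_N(1-x_N)$ on $\partial B_1$. For small $\eps$, flatness gives $\varphi_-<f$ on $\partial B_1$ and $\varphi_+>f$ on $\partial B_1\cap\overline{\{f>0\}}$.

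So the minimum of $f-\varphi_-$ over $\overline{B_1}$ and the maximum of $f-\varphi_+$ over $\overline{\{f>0\}}$ are attained in $B_1$. Since $\pm\Delta\varphi_\pm<0$ and $\nabla\varphi_-\ne0$, they are attained on the free boundary. Thus, up to additive constants, $\varphi_-$ touches $f$ from below and $\varphi_+$ touches $f$ from above. Finally, $|\nabla\varphi_\pm|=\gamma+O(\eps)$.
\end{proof}

We call $\bP=(\gamma_1\nu,\gamma_2\nu)$ \emph{admissible} if $|\nu|=1$, $\gamma_i>0$ and $\sum_i\Lambda_i\gamma_i^2=1$. The pair $\bu$ is $\eps$-flat with slope $\bP$ if each $u_i$ is $\eps$-flat with slope $P_i$. After a dilation and a change of constants, the hypothesis of Theorem \ref{t:2} becomes:
\begin{itemize}
\item[$(H_\eps)$] $\bu\in C(\overline{B_1})$ is a solution in $B_1$ with $0\in T$. It is $\eps$-flat in $B_1$ with admissible slope $\bP=(\gamma_1e_N,\gamma_2e_N)$, where $\gamma_1,\gamma_2\ge c$.
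\end{itemize}
From now on, constants may depend on $N,\Lambda_1,\Lambda_2,c$ and on the H\"older exponent under consideration.

\section{Almost-optimal regularity}
In this section we prove Theorem \ref{t:1}. We identify the linearized limit in Section \ref{s:limit} and deduce the decay of flatness at two-phase points in Section \ref{s:iof}. In Section \ref{s:proof1} we extend the decay to all free boundary points.

\subsection{Compactness and limit problem}\label{s:limit}
We use the theorem of Athanasopoulos and Caffarelli \cite{AtC} in the following form; see also \cite[Chapter 9]{PSU}.

\begin{theorem}\label{t:sig}
Let $g$ be Lipschitz on $\overline{B_{1/2}^+}$ and vanish on $B'_{1/2}$. There is $\zeta\in C(\overline{B^+_{1/2}})$, harmonic in $B_{1/2}^+$ and equal to $g$ on the spherical part of the boundary, which is locally $C^{1,1/2}$ up to $B'_{1/2}$ and satisfies
\[
\zeta\ge0,\quad\partial_N\zeta\le0,\quad\zeta\,\partial_N\zeta=0\quad\text{on }B'_{1/2},\qquad\|\zeta\|_{C^{1,1/2}(B^+_{1/4})}\le C\max|g|.
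\]
\end{theorem}

Here $\zeta$ is the variational solution of the Signorini problem. It is continuous at the equator because it lies between the even harmonic functions with boundary values $\pm|g|$.

Let $\bu^n$ satisfy $(H_{\eps_n})$ with slopes $\gamma_i^ne_N$, where $\eps_n\to0$. Passing to a subsequence, assume that $\Lambda_i(\gamma_i^n)^2\to a_i$. Then $a_i>0$ and $a_1+a_2=1$. Set
\[
w_i^n=\frac1{\eps_n}\Big(\frac{u_i^n}{\gamma_i^n}-x_N\Big)\quad\text{on }\overline{\Omega_i^n},\qquad\text{so that}\quad|w_i^n|\le1/c.
\]

\begin{proposition}\label{p:lin}
Along a subsequence, there are $h_1,h_2\in C^{1,1/2}(\overline{B_{1/4}^+})$ such that $w_i^n(x_n)\to h_i(x)$ whenever $x_n\in\overline{\Omega_i^n}$ and $x_n\to x\in\overline{B_{1/4}}$. They satisfy
\begin{equation}\label{e:limit}
h_1\ge h_2\quad\text{and}\quad a_1\partial_Nh_1+a_2\partial_Nh_2=0\qquad\text{on }B'_{1/4}.
\end{equation}
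If $\Omega_1^n=\Omega_2^n$ for all $n$, then $h_1,h_2$ are of class $C^2$.
\end{proposition}
\begin{proof}
The $w_i^n$ are bounded, and they are harmonic in $B_1\cap\{x_N>\eps_n/c\}$. So we may assume that they converge, locally uniformly in the open half-ball $B_1^+$, to harmonic functions $h_i$. For $x\in B_1\cap\{x_N\ge0\}$, let $\overline h_i(x)$ and $\underline h_i(x)$ be the largest and the smallest cluster values of $w_i^n(x_n)$, over all sequences $x_n\in\overline{\Omega_i^n}$ tending to $x$. These functions are respectively upper and lower semicontinuous, and both equal $h_i$ in $B_1^+$.

We may also assume that the limits
\[
\lambda_i=\lim_{n\to\infty}\frac{1/\gamma_i^n-1}{\eps_n}\in[-\infty,+\infty]
\]
exist. By (V1) and Lemma \ref{l:slope}, $\lambda_1>-\infty$. Since $\sum_i\Lambda_i((\gamma_i^n)^2-1)=0$, there are two possibilities: either both limits are finite and $a_1\lambda_1+a_2\lambda_2=0$, or $(\lambda_1,\lambda_2)=(+\infty,-\infty)$. If $\Omega_1^n=\Omega_2^n$ for all $n$, we redefine $(\lambda_1,\lambda_2)=(+\infty,-\infty)$.

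\medskip\noindent\emph{Step 1. A solution of the linear problem.}
Fix a small $\delta>0$. Let $g_i=\chi(x_N)h_i$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ on $[\delta,1]$. We define two harmonic functions $s,\zeta$ in $B_{1/2}^+$, with values $a_1g_1+a_2g_2$ and $g_1-g_2$ on the spherical boundary, as follows.
\begin{itemize}
\item The function $s$ satisfies $\partial_Ns=0$ on $B'_{1/2}$.
\item If the $\lambda_i$ are finite, $\zeta-(\lambda_1-\lambda_2)x_N$ is given by Theorem \ref{t:sig}. Otherwise, $\zeta=0$ on $B'_{1/2}$.
\end{itemize}
The functions $z_1=s+a_2\zeta$ and $z_2=s-a_1\zeta$ equal $g_1$ and $g_2$ on the spherical boundary. On $B'_{1/2}$ they satisfy
\begin{equation}\label{e:z}
\begin{gathered}
z_1\ge z_2,\qquad\textstyle\sum_ia_i\partial_Nz_i=0,\qquad\partial_Nz_1\le\lambda_1,\qquad\partial_Nz_2\ge\lambda_2,\\
\partial_Nz_i=\lambda_i\quad\text{where }z_1>z_2.
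\end{gathered}
\end{equation}

Next, let $b$ be harmonic in $B_{1/2}$ and even in $x_N$, with continuous boundary values in $[0,1/c]$ that equal $1/c$ for $|x_N|\le\delta$ and $0$ for $|x_N|\ge2\delta$. By the Poisson formula, $0\le b\le C\delta$ in $\overline{B_{1/4}}$. By construction,
\begin{equation}\label{e:sandwich}
z_i-b\le\underline h_i\le\overline h_i\le z_i+b
\end{equation}
on $\partial B_{1/2}\cap\{x_N\ge0\}$.

\medskip\noindent\emph{Step 2. The inequalities \eqref{e:sandwich} hold in all of $\overline{B_{1/2}^+}$.}
Fix $R<1/2$ and $\sigma>0$. Denote by $(\cdot)^\tau$ mollification in the variables $x'$ at scale $\tau<1/2-R$, and put
\[
p_i=(z_i+b)^\tau-\sigma(x_N+x_N^2).
\]
These functions are smooth on $\overline{B_R^+}$, with $\Delta p_i=-2\sigma$. For small $\tau$, on $\overline{B_R'}$ we have
\begin{equation}\label{e:p}
\begin{gathered}
p_1\ge p_2,\qquad\textstyle\sum_ia_i\partial_Np_i=-\sigma,\qquad\partial_Np_1\le\lambda_1-\sigma,\\
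\partial_Np_2\le\lambda_2-\sigma/2\quad\text{where }p_1>p_2.
\end{gathered}
\end{equation}
The first three relations follow by averaging \eqref{e:z}. For the last one, a point where $p_1>p_2$ is within distance $\tau$ of a point where $z_1>z_2$. There $\partial_Nz_2=\lambda_2$, and $\partial_Nz_2$ is locally uniformly continuous.

Extend $p_i$ to a function in $C_c^\infty(\R^N)$. For large $n$, define $\Psi_i$ by the implicit equation
\[
\Psi_i(x)=x_N+\eps_np_i\big(x',\Psi_i(x)\big).
\]
Then
\[
\Psi_i=x_N+\eps_np_i+O(\eps_n^2)\ \text{ in }C^2,\qquad\{\Psi_i>0\}=\{x_N>-\eps_np_i(x',0)\},
\]
and $|\nabla\Psi_i|=1+\eps_n\partial_Np_i(x',0)+O(\eps_n^2)$ on $\{\Psi_i=0\}$. Let $\Phi_i^t(x)=\gamma_i^n\Psi_i(x+t\eps_ne_N)$, which is increasing in $t$.

For $t$ in a bounded set and $n$ large, \eqref{e:p} shows that $(\Phi_1^t,\Phi_2^t)$ satisfies in $B_R$ the inclusion, Laplacian and gradient conditions of Lemma \ref{l:comp}(i). Indeed, on the zero set of $\Phi_i^t$, the inequality $|\nabla\Phi_i^t|<1$ reads
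\[
\partial_Np_i(x',0)+O(\eps_n)<\frac{1/\gamma_i^n-1}{\eps_n}.
\]
On the common zero set, $\sum_i\Lambda_i|\nabla\Phi_i^t|^2=1-2\sigma\eps_n+o(\eps_n)$. When $\Omega_1^n=\Omega_2^n$, the two zero sets coincide and only this last condition is needed. Moreover,
\begin{equation}\label{e:slide}
\Phi_i^t-u_i^n=\gamma_i^n\eps_n\big(t+p_i-w_i^n+O(\eps_n)\big)\qquad\text{on }\overline{\Omega_i^n}.
\end{equation}

Let $t_n$ be the least $t$ such that $u_i^n\le\Phi_i^t$ on $\overline{\Omega_i^n}\cap\overline{B_R}$ for both $i$. It is bounded, by \eqref{e:slide}. For $t=t_n$ equality holds at some point, and by Lemma \ref{l:comp}(i) this point lies on $\partial B_R$. Hence \eqref{e:slide} gives
\[
\max_i\max_{\overline{\Omega_i^n}\cap\overline{B_R}}(w_i^n-p_i)\le\max_i\max_{\overline{\Omega_i^n}\cap\partial B_R}(w_i^n-p_i)+O(\eps_n).
\]
Let $n\to\infty$, then $\tau\to0$, then $\sigma\to0$. In $B_R\cap\{x_N\ge0\}$ we obtain
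\[
\overline h_i-z_i-b\le\max_j\max_{\partial B_R\cap\{x_N\ge0\}}(\overline h_j-z_j-b).
\]
As $R\uparrow1/2$, the upper limit of the right-hand side is at most $0$, by upper semicontinuity and Step 1. This proves the upper bound in \eqref{e:sandwich}.

For the lower bound, take $p_i=(z_i-b)^\tau+\sigma(x_N+x_N^2)$. Then $\Delta p_i=2\sigma$, and on $\overline{B_R'}$
\[
p_1\ge p_2,\qquad\textstyle\sum_ia_i\partial_Np_i=\sigma,\qquad\partial_Np_2\ge\lambda_2+\sigma,\qquad\partial_Np_1\ge\lambda_1+\sigma/2\ \text{ where }p_1>p_2.
\]
So Lemma \ref{l:comp}(ii) applies. Let $t_n$ be the largest $t$ such that $\Phi_i^t\le u_i^n$ on $\overline{B_R}$ for both $i$. Equality holds, for some $j$, at a point of $\partial B_R$. This point is in the closure of $\{\Phi_j^{t_n}>0\}\cap B_R\subset\Omega_j^n$, so \eqref{e:slide} applies to it. We conclude as before, with minima in place of maxima.

\medskip\noindent\emph{Step 3. Conclusion.}
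The functions $z_i$ are bounded in $C^{1,1/2}(B_{1/4}^+)$ independently of $\delta$. If the $\lambda_i$ are infinite, they are also bounded in $C^3(B_{1/4}^+)$, by reflection. Let $\delta\to0$ in \eqref{e:sandwich}. We find that $\overline h_i=\underline h_i$ on $\overline{B_{1/4}^+}$ and that this function is the $C^1$ limit of $z_i$. The stated regularity follows, and \eqref{e:z} gives \eqref{e:limit}.
\end{proof}

\subsection{Improvement of flatness}\label{s:iof}

\begin{proposition}\label{p:decay}
Suppose that $0<\alpha<1/2$, or that $\alpha=1/2$ and $\Omega_1=\Omega_2$. If $\bu$ satisfies $(H_\eps)$ with $\eps\le\eps_0$, there is an admissible $\bP(0)$ with $|\bP(0)-\bP|\le C\eps$ such that $\bu$ is $C\eps r^\alpha$-flat in $B_r$ with slope $\bP(0)$, for all $r\le1$.
\end{proposition}
\begin{proof}
We claim that there are $\eps_0,\rho_0>0$ such that, if $\eps\le\eps_0$, then $\bu$ is $\eps\rho^\alpha$-flat in $B_\rho$ with an admissible slope, for \emph{some} $\rho\in[\rho_0,1/2]$. Allowing $\rho$ to vary removes the need for estimates that are uniform in $\lambda_i$.

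If the claim fails, there are $\bu^n$ and $\eps_n\to0$ for which no $\rho\in[1/n,1/2]$ works. Apply Proposition \ref{p:lin}. Since $0$ is a two-phase point, $h_1(0)=h_2(0)=0$. So \eqref{e:limit} gives
\[
\nabla'h_1(0)=\nabla'h_2(0),\qquad\textstyle\sum_ia_i\partial_Nh_i(0)=0.
\]
It follows that the vectors $Q_i^n=\gamma_i^n(e_N+\eps_n\nabla h_i(0))$ have the same direction up to $O(\eps_n^2)$, and that $\sum_i\Lambda_i|Q_i^n|^2=1+o(\eps_n)$. Thus $\bQ^n$ is within $o(\eps_n)$ of an admissible slope.

Since $h_i-\nabla h_i(0)\cdot x=o(|x|^{1+\alpha})$, we can fix $\rho<1/8$ such that, for large $n$,
\[
|u_i^n-Q_i^n\cdot x|=\gamma_i^n\eps_n\big|w_i^n-\nabla h_i(0)\cdot x\big|\le\tfrac12\eps_n\rho^{1+\alpha}\qquad\text{on }\overline{\Omega_i^n}\cap B_{2\rho}.
\]
By (F3) and (F2), this $\rho$ works for large $n$. This contradiction proves the claim.

Now iterate the claim, with $c/2$ in place of $c$, starting from $r_0=1$ and $\bP^0=\bP$. We get radii $r_{k+1}\in[\rho_0r_k,r_k/2]$ and admissible slopes $\bP^k$ with which $\bu$ is $\eps r_k^\alpha$-flat in $B_{r_k}$. By (F1) and (F2), $|\bP^{k+1}-\bP^k|\le C\eps r_k^\alpha$. For small $\eps$, the components of $\bP^k$ therefore keep length at least $c/2$, and $\bP(0)=\lim_k\bP^k$ has the required properties.
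\end{proof}

\subsection{Proof of the almost-optimal regularity}\label{s:proof1}
Let $Z=B'_{1/16}\times(-\frac1{16},\frac1{16})$. We aim at the following property.
\begin{itemize}
\item[$(R_\alpha)$] In $Z$ we have $\Omega_i=\{x_N>f_i(x')\}$, with
\[
\|f_i\|_{C^{1,\alpha}}+\|\nabla u_i-\gamma_ie_N\|_{C^{0,\alpha}(\Omega_i\cap Z)}\le C\eps.
\]
Moreover, $|\nabla u_i|=1$ on $F_i\setminus T$ and $\sum_i\Lambda_i|\nabla u_i|^2=1$ on $T$, pointwise in $Z$.
\end{itemize}
The next lemma will be used both here and for the sharp exponent.

\begin{lemma}\label{l:glue}
Let $0<\alpha\le1/2$ and let $\bu$ satisfy $(H_\eps)$ with $\eps\le\eps_0$. Let $K\subset T$ be closed in $B_1$, and assume the following.
\begin{itemize}
\item[(a)] For each $x_0\in K\cap B_{1/2}$ there is an admissible $\bP(x_0)$ with which $\bu$ is $\eps r^\alpha$-flat in $B_r(x_0)$ for all $r\le1/2$.
\item[(b)] If $x\in(F_1\cup F_2)\cap B_{1/4}$, $0<d\le1/4$ and $B_d(x)\cap K=\emptyset$, then in $B_{d/2}(x)$ either $T$ is empty or $\Omega_1=\Omega_2$.
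\end{itemize}
Then $(R_\alpha)$ holds.
\end{lemma}
\begin{proof}
We first show that each $x\in F_i\cap B_{1/4}$ has a slope $P_i(x)$ such that
\begin{equation}\label{e:all}
|P_i(x)-\gamma_ie_N|\le C\eps,\qquad u_i\text{ is $C\eps r^\alpha$-flat in $B_r(x)$ with slope $P_i(x)$ for all }r\le1/4.
\end{equation}
Let $d=\min\{\dist(x,K),1/4\}$. If $d<1/4$, let $\bQ=\bP(x_0)$, where $x_0$ is a point of $K$ nearest to $x$. Otherwise let $\bQ=\bP$. By (F1) and (F2), $|\bQ-\bP|\le C\eps$, and $u_i$ is $C\eps r^\alpha$-flat in $B_r(x)$ with slope $Q_i$ for $d/2\le r\le1/4$. If $d=0$ we are done.

If $d>0$, we apply Proposition \ref{p:decay} in $B_{d/2}(x)$, to a solution whose two positivity sets agree.
\begin{itemize}
\item If $\Omega_1=\Omega_2$ in this ball, we apply it to $\bu$, with slope $\bQ$.
\item If the ball misses $T$, we apply it to $(u_i,u_i)$, with both slopes equal to $Q_i/|Q_i|$. This is possible because $\big||Q_i|-1\big|\le C\eps d^\alpha$ by Lemma \ref{l:slope}.
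\end{itemize}
In both cases we get $P_i(x)$ with $|P_i(x)-Q_i|\le C\eps d^\alpha$, and flatness $C\eps d^\alpha(r/d)^\alpha$ for $r\le d/2$. Together with (F2), this proves \eqref{e:all}. By construction, $(P_1(x),P_2(x))$ is admissible if $x\in T$, and $|P_i(x)|=1$ if $x\notin T$.

By \eqref{e:all}, (F1) and (F2), $|P_i(x)-P_i(\tilde x)|\le C\eps|x-\tilde x|^\alpha$. Let $y\in\Omega_i\cap B_{1/8}$, let $x\in F_i$ be a nearest point, and put $\delta=|y-x|$. In $B_\delta(y)$, the harmonic function $u_i-P_i(x)\cdot(\,\cdot-x)$ is bounded by $C\eps\delta^{1+\alpha}$. Hence
\[
|\nabla u_i(y)-P_i(x)|\le C\eps\delta^\alpha,\qquad|D^2u_i|\le C\eps\delta^{\alpha-1}\ \text{ in }B_{\delta/2}(y).
\]
Use the second bound for pairs of points at distance less than $\delta/2$, and the first for the other pairs. This gives the H\"older estimate for $\nabla u_i$, with $\nabla u_i=P_i$ on $F_i$.

In particular $\partial_Nu_i>0$ in $\Omega_i\cap Z$, so $\Omega_i\cap Z$ is the epigraph of a function $f_i$ with $|f_i|\le C\eps$. By \eqref{e:all}, $f_i$ is differentiable, with $\nabla f_i=-P_i'/(P_i)_N$. This completes the proof of $(R_\alpha)$.
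\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
(A) Take $K=T$ in Lemma \ref{l:glue}. Condition (b) is trivial. Condition (a), with $C\eps$ in place of $\eps$, follows from (F1) and Proposition \ref{p:decay}. Therefore
\begin{equation}\label{e:almost}
(H_\eps)\text{ with }\eps\le\eps_0(\alpha)\quad\Longrightarrow\quad(R_\alpha),\qquad\text{for every }0<\alpha<1/2.
\end{equation}

(B) The first statement is Lemma \ref{l:minvisc}. For a minimizer $m$ of \eqref{e:onephase}, let $\Sigma(m)$ be the set of free boundary points with no half-plane blow-up. By Weiss' theorem (\cite{W}, see also \cite[Section 10]{V}), $\Sigma(m)$ is empty if $N<N^*$, discrete if $N=N^*$, and of Hausdorff dimension at most $N-N^*$ if $N>N^*$.

Write $\Sigma=Sing(u,v)$. Let $x_0\in\Sigma$, and let $(\Gamma_um,\Gamma_vm)$ be the blow-up at $x_0$ along radii $r_n$. We claim that
\begin{equation}\label{e:usc}
x_n\in\Sigma\quad\text{and}\quad(x_n-x_0)/r_n\to y\qquad\Longrightarrow\qquad y\in\Sigma(m).
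\end{equation}
By \eqref{e:AC}, $y\in\partial\{m>0\}$. Suppose that $m$ has a blow-up $(x\cdot\nu)^+$ at $y$. Choose $\rho$ small and then $n$ large. The rescaling of $(u,v)$ at $x_n$ with radius $\rho r_n$ is then as close as we wish to $(\Gamma_u,\Gamma_v)(x\cdot\nu)^+$ in $B_2$, and so it is as flat as we wish. By Proposition \ref{p:decay}, $x_n$ is regular. This contradiction proves \eqref{e:usc}.

Taking $x_n=x_0$ shows that $\Sigma=\emptyset$ if $N<N^*$. If $N=N^*$ and $x_0$ is a limit of other points $x_n\in\Sigma$, take $r_n=|x_n-x_0|$. Then the cone $\Sigma(m)$ contains a ray, which is impossible.

Finally, suppose that $\mathcal H^t(\Sigma)>0$ for some $t>0$. By the density theorem \cite[2.10.19]{F}, there are $x_0\in\Sigma$, $r_n\to0$ and $c_t>0$ with $\mathcal H^t_\infty(\Sigma\cap B_{r_n}(x_0))\ge c_tr_n^t$. By \eqref{e:usc}, every open set containing $\Sigma(m)$ contains $\overline{B_1}\cap(\Sigma-x_0)/r_n$ for large $n$. Hence $\mathcal H^t_\infty(\Sigma(m))>0$, and so $t\le N-N^*$.
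\end{proof}

\section{Sharp regularity}
In this section we prove Theorem \ref{t:2}, by applying Lemma \ref{l:glue} with $\alpha=1/2$ to the branching set. Section \ref{s:weiss} gives the sharp growth in $L^2$. Section \ref{s:proof2} turns it into hypothesis (a) of that lemma.

Fix $\beta=2/5$. By \eqref{e:almost} and a dilation by the factor $32$, we may assume $(H_\eps)$ together with the conclusions of $(R_\beta)$ in the cylinder $B_2'\times(-2,2)$, where $\eps$ has been multiplied by a constant. Define
\[
K=\big\{(x',f_1(x')):\ x'\in B_2'\cap\partial\{f_1=f_2\}\big\}\subset T.
\]
Each point of $K$ is a limit of points of $F_1\setminus T$. Hence $|\nabla u_1|=1$ on $K$, and so also $|\nabla u_2|=1$ on $K$.

Fix a point of $K\cap B_{1/2}$. Move it to the origin and rotate so that $\nabla u_1(0)=\nabla u_2(0)=e_N$. Let $w_i=u_i-x_N$ on $\overline{\Omega_i}$, and let $\nu$ be the outer normal of $\Omega_i$. In $B_1$,
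\begin{equation}\label{e:beta}
|\nabla w_i|\le C\eps|x|^\beta,\quad|w_i|\le C\eps|x|^{1+\beta}\ \text{ on }\overline{\Omega_i},\qquad|x\cdot\nu|\le C\eps|x|^{1+\beta}\ \text{ on }F_i.
\end{equation}
Let $e(r)$ be the least number such that $\bu$ is $e(r)$-flat in $B_r$ with slope $(e_N,e_N)$. Then $e(r)\le C\eps r^\beta$, which tends to $0$. So Proposition \ref{p:decay} applies at a small scale for each $\alpha<1/2$, and it gives
\begin{equation}\label{e:alpha}
w_i=O(|x|^{1+\alpha})\quad\text{as }x\to0,\qquad\text{for every }\alpha<1/2.
\end{equation}
The constants in \eqref{e:alpha} will not enter any estimate.

\subsection{The Weiss formula}\label{s:weiss}
An integral of an expression in $w$ stands for the weighted sum over the two phases. For example,
\[
\int_{B_r}w^2=\sum_i\Lambda_i\int_{\Omega_i\cap B_r}w_i^2,\qquad\int_{F\cap B_r}w^2=\sum_i\Lambda_i\int_{F_i\cap B_r}w_i^2.
\]
For $0<r\le1$ define
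\[
D(r)=r^{2-N}\int_{B_r}|\nabla w|^2,\qquad H(r)=r^{-N}\int_{B_r}\diverg(w^2x),
\]
\[
S(r)=r^{1-N}\int_{\partial B_r}w^2,\qquad I(r)=r^{1-N}\int_{\partial B_r}w\,(x\cdot\nabla w),\qquad J(r)=r^{1-N}\int_{\partial B_r}(x\cdot\nabla w)^2.
\]
The functions $D$ and $H$ are locally Lipschitz. We write $A\simeq B$ if $|A-B|\le C\eps^3r^{2+3\beta}=C\eps^3r^{16/5}$.

\begin{lemma}\label{l:id}
We have $H\simeq S$ and $D\simeq I$. For a.e.\ $r$, we have $rH'\simeq2I$ and $rD'\simeq2J$.
\end{lemma}
\begin{proof}
The divergence theorem and \eqref{e:beta} give $H-S=r^{-N}\int_{F\cap B_r}w^2\,x\cdot\nu\simeq0$. Differentiating $H$, we get $rH'=N(S-H)+2I\simeq2I$.

On $F_i$, put $g=|\nabla u_i|$. Then $w=-x_N$ and $\nabla w=-g\nu-e_N$, so $|\nabla w|^2=g^2+2g\nu_N+1$ and $|g-1|\le|\nabla w|$. It follows that
\begin{gather}
\partial_\nu w=-(g+\nu_N)=\tfrac12(1-g^2)+O(|\nabla w|^2),\label{e:b1}\\
|\nabla w|^2\,x\cdot\nu-2(x\cdot\nabla w)\,\partial_\nu w=(1-g^2)\,x\cdot\nu-2w\,\partial_\nu w.\label{e:b2}
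\end{gather}
The terms containing $1-g^2$ disappear from the integrals over $F$. Indeed, $g=1$ off $T$. On $T$, the values of $w$ and $\nu$ are the same for both phases, and $\sum_i\Lambda_i(1-|\nabla u_i|^2)=0$. Hence, by \eqref{e:beta} and \eqref{e:b1}, the integrals over $F\cap B_r$ of $w\,\partial_\nu w$ and of \eqref{e:b2} are $O(\eps^3r^{N+3\beta})$.

Now integrate over $B_r$ the identities
\[
\diverg(w\nabla w)=|\nabla w|^2,\qquad\diverg\big(|\nabla w|^2x-2(x\cdot\nabla w)\nabla w\big)=(N-2)|\nabla w|^2.
\]
The first gives $D\simeq I$. The second gives $(N-2)D\simeq r^{3-N}\int_{\partial B_r}|\nabla w|^2-2J$, that is, $rD'\simeq2J$.
\end{proof}

\begin{proposition}\label{p:growth}
$S(r)\le C\eps^2r^3$ for all $r\le1$.
\end{proposition}
\begin{proof}
For $1\le\kappa\le3/2$, let $W_\kappa=r^{-2\kappa}(D-\kappa H)$. By Lemma \ref{l:id},
\[
r^{1+2\kappa}W_\kappa'\simeq2\big(J-2\kappa I+\kappa^2S\big)=2r^{1-N}\int_{\partial B_r}(x\cdot\nabla w-\kappa w)^2\ge0.
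\]
Hence $W_\kappa'\ge-C\eps^3r^{-4/5}$, with $C$ independent of $\kappa$.

If $\kappa<3/2$, then $H(r)=o(r^{2\kappa})$, by \eqref{e:alpha} and $H\simeq S$. Since $D\ge0$, it follows that $\liminf_{r\to0}W_\kappa\ge0$. Therefore
\[
W_\kappa(r)\ge-C\eps^3r^{1/5}.
\]
Letting $\kappa\uparrow3/2$ with $r$ fixed, we obtain the same bound for $W_{3/2}$. Using $rH'\simeq2D$, we get
\[
\big(r^{-3}H\big)'=\frac2r\,W_{3/2}+O(\eps^3r^{-4/5})\ge-C\eps^3r^{-4/5}.
\]
Integration over $(r,1)$ gives $r^{-3}H(r)\le H(1)+C\eps^3\le C\eps^2$. Since $S\simeq H$, the proof is complete.
\end{proof}

\subsection{Proof of the sharp regularity}\label{s:proof2}

\begin{proof}[Proof of Theorem \ref{t:2}]
We first show that $e(r)\le C\eps r^{1/2}$. By \eqref{e:almost}, rescaled to $B_r$, we have $|\nabla w_i|\le Ce(r)$ in $\Omega_i\cap B_{r/16}$. By Proposition \ref{p:growth}, $\int_{B_r}w^2\le C\eps^2r^{N+3}$.

Let $0<\theta\le1/32$ and $x\in\overline{\Omega_i}\cap B_{r/32}$. The cone $x+\{y\in B_{\theta r}:y_N>|y'|\}$ lies in $\Omega_i\cap B_{r/16}$. Comparing $w_i(x)$ with the mean of $w_i$ over this cone, we find
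\[
|w_i(x)|\le C\theta\,r\,e(r)+C\theta^{-N/2}\eps\,r^{3/2}.
\]
By (F3), $e(r/64)\le C\theta\,e(r)+C\theta^{-N/2}\eps\,r^{1/2}$. Fix $\theta$ so that $C\theta\le1/16$. Then $\mu(r)=r^{-1/2}e(r)$ satisfies
\[
\mu(r/64)\le\tfrac12\mu(r)+C\eps.
\]
Since $\mu\le C\eps$ on $[1/64,1]$, we conclude that $\mu\le C\eps$ on $(0,1]$.

This holds at every point of $K\cap B_{1/2}$, with the same constant. So $K$ satisfies hypothesis (a) of Lemma \ref{l:glue} with $\alpha=1/2$ and $C\eps$ in place of $\eps$.

To check (b), let $x\in F_i\cap B_{1/4}$ and $d\le1/4$, with $B_d(x)\cap K=\emptyset$. Since $K\subset F_i$ and $|\nabla f_i|\le1$, the disc $B'_{d/2}(x')$ does not meet $\partial\{f_1=f_2\}$. By connectedness, either $f_1=f_2$ or $f_1<f_2$ in the whole disc. This is (b).

Lemma \ref{l:glue} now gives $(R_{1/2})$. Undoing the dilation proves the theorem.
\end{proof}

\end{document}
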